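\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\g}{\mathbf g}
\newcommand{\JJ}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newcommand{\Rec}{$\mathfrak R$}
\newcommand{\Hor}{$\mathfrak H$}
\newcommand{\Tame}{$\mathfrak T$}

\begin{document}

\title[Invariant measures for non-chaotic systems]{On uniqueness of invariant measures for non-chaotic stochastic dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compositions of independent random continuous maps of the real line, with no assumption of invertibility, smoothness or moments. We prove that an atomless ergodic invariant Radon measure, finite or infinite, is determined by its support unless the expected number of branches of some horseshoe grows exponentially. This identifies the semigroups of continuous maps to which the uniqueness phenomenon found by Brofferio, Buraczewski and Szarek for homeomorphisms extends: they are exactly those with no horseshoe. For finite measures, non-uniqueness forces almost sure exponential growth. In arbitrary dimension, we show that the ergodic invariant probabilities of every tame system are determined by their supports. This covers all products of random invertible matrices acting on projective space, without irreducibility or moment conditions.
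\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a locally compact separable metric space and let $\mu$ be a Borel probability measure on the space of continuous maps $X\to X$, with the compact-open topology. Given independent random maps $\g_1,\g_2,\dots$ of law $\mu$, put
\[
\ell_0=\mathrm{id},\qquad \ell_n=\g_n\cdots\g_1,\qquad X_n^x=\ell_n(x),\qquad S_nf(x)=\sum_{k=0}^{n-1}f(X_k^x).
\]
The Markov chain $(X_n^x)$ is the \emph{stochastic dynamical system} generated by $\mu$. Its transition operator is $Pf(x)=\E f(X_1^x)$, and a non-zero Radon measure $\nu$ is \emph{invariant} if $\nu P=\nu$. Uniqueness of $\nu$ is always understood up to a positive factor. On the line, existence is guaranteed by the following hypothesis.
\begin{itemize}
\item[(\Rec)] \textbf{Recurrence.} There is a compact interval $\mathcal I$ which every trajectory $(X^x_n)$, $x\in\R$, visits infinitely often a.s.
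\end{itemize}
We call an invariant Radon measure \emph{ergodic} if the stationary chain it defines is conservative and ergodic. Conservativity is automatic when the measure is finite or when (\Rec) holds.

Uniqueness has been established for several classes of maps, each time by using the geometry of that class. Choquet and Deny \cite{CD} treated translations. Babillot, Bougerol and Elie \cite{BBE} treated critical affine recursions, and their method of local contraction was developed for Lipschitz maps by Peign\'e and Woess \cite{PW} and for strongly irreducible proximal matrices by Aoun, Brofferio and Peign\'e \cite{ABP}. For homeomorphisms there are the theorems of Deroin, Kleptsyn, Navas and Parwani \cite{DKNP} on symmetric walks on the line, and of Malicet \cite{Mal} on the circle.

Our starting point is the work of Brofferio, Buraczewski and Szarek \cite{BBS}. They consider a discrete law on increasing homeomorphisms of $\R$ which is recurrent and moves every point in both directions. They prove that an ergodic measure with non-discrete support is, up to a factor, the only ergodic measure whose support contains that set. Uniqueness under a contraction hypothesis follows. Their proof uses the order-preserving inverse walk. For non-invertible maps of $[0,1]$, Brofferio, Oppelmayer and Szarek \cite{BOS} gave a criterion of unique ergodicity for systems that are injective in mean, together with examples of non-uniqueness.

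We ask what the actual obstruction to uniqueness is. On the line the answer is a horseshoe. For a continuous $g:\R\to\R$ and a compact interval $J$ (always of positive length), let $b_J(g)$ be the largest number of pairwise disjoint compact subintervals of $J$ whose images under $g$ contain $J$. The map $g$ has a \emph{horseshoe} if $b_J(g)\ge2$ for some $J$. We allow horseshoes, and only bound their mean number of branches.
\begin{itemize}
\item[(\Hor)] \textbf{No horseshoe in mean.} For every compact interval $J$ and every $n\ge1$ we have $\E\,b_J(\ell_n)\le1$.
\end{itemize}
We shall see that (\Hor) fails only if $\E\,b_J(\ell_n)$ grows exponentially for some $J$. It holds for monotone maps, for systems that are injective in mean, and whenever the expected variation of $\ell_n$ on compact intervals grows subexponentially.

Call a measure $\nu$ on $\R$ \emph{two-sided} if $\nu$-almost every point is a limit of points of $\supp\nu$ from both sides. All atomless measures are two-sided, and so are all measures with support $\R$.

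\begin{thm}\label{thm:line}
Let $\mu$ be a law on continuous maps of $\R$ satisfying (\Hor), and let $\nu$ be a two-sided ergodic invariant Radon measure.
\begin{enumerate}
\item Let $y\in\R$ be arbitrary, and let $f,\Phi\in C_c(\R)$ with $\Phi\ge0$ and $\nu(\Phi)>0$. Almost surely on the event that $(X_n^y)$ accumulates at every point of $\supp\nu$,
\begin{equation}\label{eq:ratio}
\lim_{n\to\infty}\frac{S_nf(y)}{S_n\Phi(y)}=\frac{\nu(f)}{\nu(\Phi)}.
\end{equation}
\item Every ergodic invariant Radon measure whose support contains $\supp\nu$ is a multiple of $\nu$.
\end{enumerate}
\end{thm}

Part (2) contains \cite[Theorem 1.2(1)]{BBS}; see Section \ref{sec:H}. Part (1) holds for every starting point, which gives the following statement. A closed set is \emph{invariant} if almost every map sends it into itself, and \emph{minimal} if it is minimal among non-empty closed invariant sets.

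\begin{cor}\label{cor:unique}
Assume (\Rec) and (\Hor), and suppose that there is only one minimal set $M$. If $M=\R$, or if no invariant Radon measure has an atom, then the invariant Radon measure $\nu$ is unique and \eqref{eq:ratio} holds a.s.\ for every $y\in\R$.
\end{cor}

Among hypotheses that involve only the maps, and not their weights, the absence of horseshoes is necessary as well as sufficient.

\begin{cor}\label{cor:iff}
For a semigroup $\Gamma$ of continuous maps of $\R$ the following are equivalent.
\begin{enumerate}
\item No element of $\Gamma$ has a horseshoe.
\item For every law $\mu$ carried by $\Gamma$, two atomless ergodic invariant Radon measures with the same support are proportional.
\end{enumerate}
\end{cor}

For finite measures, growth in mean can be replaced by almost sure growth.

\begin{thm}\label{thm:finite}
Let $\mu$ be any law on continuous maps of $\R$. Let $\nu,\nu'$ be non-proportional ergodic invariant Radon measures with $\supp\nu\subset\supp\nu'$, and assume that $\nu$ is finite and two-sided. Then there are a compact interval $J$ and $h>0$ such that
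\[
\limsup_{n\to\infty}\frac1n\log b_J(\ell_n)\ge h\qquad\text{a.s.}
\]
\end{thm}

In particular the number of monotone pieces of $\ell_n$, its variation and its Lipschitz constant all grow exponentially along a subsequence. Section \ref{sec:sharp} shows that the finiteness of $\nu$ is needed here, and that the growth rate allowed by (\Hor) cannot be increased.

In dimension two, subexponential growth no longer suffices, since Furstenberg \cite{F61} constructed minimal skew rotations of the torus that are not uniquely ergodic. There we use a stronger form of the absence of chaos. Let $\widehat X$ be the one-point compactification of $X$, with $\widehat X=X$ if $X$ is compact, and let $\rho$ be a metric defining its topology.
\begin{itemize}
\item[(\Tame)] \textbf{Tameness.} The law $\mu$ is carried by a semigroup $\Gamma$ in which every sequence has a subsequence converging pointwise to a map $X\to\widehat X$.
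\end{itemize}
This is the tameness of topological dynamics; see \cite{Gl}. The limit maps may be discontinuous.

\begin{thm}\label{thm:tame}
Assume (\Tame).
\begin{enumerate}
\item Two ergodic invariant probability measures with the same support are equal.
\item Every compact minimal set carries exactly one invariant probability measure, and each trajectory starting in that set is a.s.\ equidistributed with respect to it.
\item Suppose that $X$ is compact and minimal, and that for all $x,y\in X$ and $\varepsilon>0$ there is $n$ with $\P(\rho(X_n^x,X_n^y)<\varepsilon)>0$. Then for all $x,y\in X$,
\[
\lim_{n\to\infty}\frac1n\sum_{k<n}\rho(X_k^x,X_k^y)=0\qquad\text{a.s.}
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:linear}
Let $\mathbb K$ be a local field and let $\mu$ be any probability measure on $\mathrm{GL}_d(\mathbb K)$. The ergodic invariant probability measures on the projective space of $\mathbb K^d$ are determined by their supports, and every minimal set carries exactly one. If the closed semigroup generated by $\supp\mu$ is a group $G$, then every $G$-orbit in the projective space carries at most one invariant probability measure.
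\end{cor}

By Chevalley's theorem, the last assertion applies to the homogeneous spaces of real algebraic groups with algebraic stabilisers. For completely reducible actions, invariant probabilities on projective space were classified by Guivarc'h and Raugi \cite{GR} and by Benoist and Quint \cite{BQ}. Aoun and Sert \cite{AS} treated general linear actions under a first moment condition. Corollary \ref{cor:linear} needs neither assumption. For amenable group actions, unique ergodicity of minimal tame systems is known (see \cite{Gl,KL}); Theorem \ref{thm:tame} extends it to random walks on arbitrary semigroups. We stress that Theorem \ref{thm:tame} concerns probability measures only. We prove nothing about infinite measures in higher dimension.

The proofs on the line begin as in \cite{DKNP,BBS}, by comparing two trajectories through the ratio ergodic theorem. In place of the inverse walk, we follow the images of intervals. If two trajectories have different statistics, the interval between them must repeatedly cover a fixed interval, and a renewal inequality turns this into exponential growth. The model is the deterministic passage from sensitivity to horseshoes \cite{Ru}. The Cantor set construction behind Theorem \ref{thm:tame} is in the spirit of Rosenthal \cite{Ro} and of Bourgain, Fremlin and Talagrand \cite{BFT}.

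Section \ref{sec:basic} collects the tools. Theorems \ref{thm:line}, \ref{thm:finite} and \ref{thm:tame} are proved in Sections \ref{sec:line}, \ref{sec:finite} and \ref{sec:tame}. Section \ref{sec:examples} contains the examples and the proofs of Corollaries \ref{cor:iff} and \ref{cor:linear}.

\section{Basic notions and preliminary results}\label{sec:basic}

We write $\ell_{m,n}=\g_n\cdots\g_{m+1}$ and $\mathcal F_n=\sigma(\g_1,\dots,\g_n)$.

\subsection{Invariant measures and ergodic theorems}
The operator $P$ is Feller, and the support of an invariant measure is a closed invariant set. We use the following classical facts.

\smallskip
\emph{Hopf's ratio ergodic theorem} (see \cite[Section 6]{BBS}). Let $\nu$ be ergodic and let $f,\Phi\in L^1(\nu)$ with $\Phi\ge0$ and $\nu(\Phi)>0$. For $\nu$-a.e.\ $y$, almost surely $S_n\Phi(y)\to\infty$ and \eqref{eq:ratio} holds. In particular,
\begin{equation}\label{eq:hopf}
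\nu(f)>0\quad\Longrightarrow\quad S_nf(y)\to+\infty\ \text{ a.s., for $\nu$-a.e. }y.
\end{equation}
If $\nu$ is a probability measure, then $S_nf(y)/n\to\nu(f)$.

\smallskip
\emph{Existence and decomposition.} Under (\Rec), every non-empty closed invariant set carries an invariant Radon measure \cite[Theorem 5.1]{Lin}, and every invariant Radon measure is an integral of ergodic ones \cite[Section 6.4]{BBS}.

\smallskip
\emph{Breiman's theorem} \cite{Br}. If a Feller chain on a compact metric space has a unique invariant probability measure, then from every starting point its empirical measures converge to it a.s.

\smallskip
\emph{L\'evy's conditional Borel--Cantelli lemma} \cite[Theorem 12.15]{Wi}. If the events $A_j$ are adapted to a filtration $(\mathcal G_j)$, then a.s.
\begin{equation}\label{eq:levy}
\sum_{j\le n}\one_{A_j}\ \ge\ \frac12\sum_{j\le n}\P(A_j\mid\mathcal G_{j-1})-O(1),
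\end{equation}
where $O(1)$ is random and bounded in $n$.

\subsection{Counting branches}
For compact intervals $I$ and $J$, let $b(g;I,J)$ be the largest number of pairwise disjoint compact subintervals of $I$ whose images under $g$ contain $J$. Thus $b_J(g)=b(g;J,J)$. This number is finite by uniform continuity. It is a Borel function of $g$, because the maps admitting $r$ such subintervals at mutual distance at least $1/k$ form a closed set.

\begin{lem}\label{lem:branches}
For continuous maps $g,g'$ and every $a\in J$,
\[
b(g'g;I,J)\ge b_J(g')\,b(g;I,J),\qquad b_J(g)\le\#\bigl(g^{-1}(a)\cap J\bigr),\qquad |J|\,b_J(g)\le\mathrm{Var}_J(g).
\]
\end{lem}

\begin{proof}
Suppose $g(I')\supset J$. By the intermediate value theorem, each compact subinterval of $J$ is the exact image of a compact subinterval of $I'$, and disjoint images come from disjoint subintervals. This gives the first inequality. For the other two, note that each branch contains a preimage of $a$ and contributes at least $|J|$ to the variation.
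\end{proof}

By independence, the sequence $\E\,b_J(\ell_n)$ is supermultiplicative. Hence (\Hor) is equivalent to
\begin{equation}\label{eq:subexp}
\limsup_{n\to\infty}\frac1n\log\E\,b_J(\ell_n)\le0\qquad\text{for every }J.
\end{equation}

\section{Covering of intervals. Proof of Theorem \ref{thm:line}}\label{sec:line}

Fix a two-sided ergodic measure $\nu$ and put $M=\supp\nu$. Call a compact interval \emph{charged} if its interior meets $M$. An isolated point of $M$ would be an atom of $\nu$, which two-sidedness forbids. So a charged interval contains arbitrarily many pairwise disjoint charged subintervals. We write $[u,v]$ for the interval with endpoints $u$ and $v$, in either order.

The first lemma says that two points give nearly the same value to a test function, unless the interval between them contains one of finitely many charged intervals.

\begin{lem}\label{lem:list}
Let $\psi\in C_c(\R)$ with $\nu(\psi)>0$. There are a finite family $\JJ$ of charged intervals, a bounded Borel function $\chi\in L^1(\nu)$ with $\nu(\chi)>0$, and $C>0$, such that
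\begin{equation}\label{eq:list}
\chi(u)-\psi(v)\le C\sum_{J'\in\JJ}\one_{\{J'\subset[u,v]\}}\qquad\text{for all }u,v\in\R.
\end{equation}
\end{lem}

\begin{proof}
Let $\supp\psi\subset[-a,a]$ and $C=2\|\psi\|_\infty$. Take $R>a$ so large that the following holds. If $M$ is bounded above, then $R>\sup M$. If not, then $(a,R)$ contains a charged interval, which we put in $\JJ$. We impose the symmetric requirement on the negative side.

Choose $\varepsilon>0$ with $\varepsilon(\nu[-R,R]+C)<\nu(\psi)$, and $\delta>0$ such that $|\psi(u)-\psi(v)|\le\varepsilon$ whenever $|u-v|\le\delta$. For $\nu$-a.e.\ $u$, both $(u-\delta,u)$ and $(u,u+\delta)$ contain a charged interval with rational endpoints. There are countably many such intervals. Hence finitely many of them suffice for all $u\in[-R,R]$ outside a Borel set $E_0$ with $\nu(E_0)<\varepsilon$. Add these to $\JJ$, and set
\[
E=E_0\cup(\R\setminus M),\qquad \chi=\psi-\varepsilon\one_{[-R,R]}-C\one_E .
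\]
Then $\nu(\chi)>0$.

Since $\psi(u)-\psi(v)\le C$, inequality \eqref{eq:list} holds if $u\in E$ or if $[u,v]$ contains a member of $\JJ$. Assume that neither is the case, so that $u\in M$. If $|u|\le R$, then $|u-v|<\delta$ and $\chi(u)=\psi(u)-\varepsilon\le\psi(v)$. If $u>R$, then $M$ is unbounded above and a member of $\JJ$ lies in $(a,R)$. This forces $v>a$, so $\chi(u)=\psi(v)=0$. The case $u<-R$ is symmetric.
\end{proof}

For compact intervals $I$ and $J$ put
\[
N_n(I,J)=\#\{k<n:\ \ell_k(I)\supset J\}.
\]

\begin{prop}\label{prop:cover}
Let $\psi\in C_c(\R)$ with $\nu(\psi)>0$. Assume that for every charged interval $I$,
\begin{equation}\label{eq:bad}
\sup_{y\in I}\ \P\Bigl(\inf_nS_n\psi(y)=-\infty\Bigr)=1.
\end{equation}
Then there is a charged interval $J$ with the following properties.
\begin{enumerate}
\item For every charged $I\subset J$ we have $N_n(I,J)\to\infty$ a.s.
\item Suppose in addition that $\nu$ is a probability measure and that every charged interval contains a point $y$ with $S_n\psi(y)\to-\infty$ a.s. Then there is $c>0$ such that $\liminf_nN_n(I,J)/n\ge c$ a.s.\ for every charged $I\subset J$.
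\end{enumerate}
\end{prop}

\begin{proof}
\textsc{Step 1. Covering some member of $\JJ$.} Take $\JJ$, $\chi$ and $C$ from Lemma \ref{lem:list}, and let $I$ be charged. For $x,y\in I$ the interval $\ell_k(I)$ contains $[X_k^x,X_k^y]$. Summing \eqref{eq:list} along the two trajectories gives
\begin{equation}\label{eq:compare}
S_n\chi(x)-S_n\psi(y)\le C\sum_{J'\in\JJ}N_n(I,J').
\end{equation}
Since $\nu(I)>0$, \eqref{eq:hopf} provides $x\in I$ with $S_n\chi(x)\to+\infty$ a.s. The right side of \eqref{eq:compare} is therefore unbounded a.s.\ on the event $\{\inf_nS_n\psi(y)=-\infty\}$. It does not depend on $y$, so \eqref{eq:bad} gives
\begin{equation}\label{eq:step1}
\sum_{J'\in\JJ}N_n(I,J')\to\infty\qquad\text{a.s.}
\end{equation}
Under the assumptions of (2), choose $x,y\in I$ with $S_n\chi(x)/n\to\nu(\chi)$ and $S_n\psi(y)\to-\infty$ a.s. Then
\begin{equation}\label{eq:step1b}
\liminf_{n\to\infty}\frac1n\sum_{J'\in\JJ}N_n(I,J')\ge\frac{\nu(\chi)}C\qquad\text{a.s.}
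\end{equation}

\textsc{Step 2. Choice of $J$.} For $J',J''\in\JJ$, say that $J''$ is a \emph{successor} of $J'$ if $\P(\ell_m(J')\supset J'')>0$ for some $m\ge1$. This relation is transitive by independence, and every member of $\JJ$ has a successor by \eqref{eq:step1}. Among the sets of successors of the members of $\JJ$, let $\mathcal C$ be minimal for inclusion. By transitivity and minimality, every member of $\mathcal C$ has exactly $\mathcal C$ as its set of successors. Fix any $J\in\mathcal C$.

\textsc{Step 3. Covering $J$.} Let $I\subset J$ be charged. Almost surely, every member of $\JJ$ contained in some $\ell_k(I)$, $k\ge1$, belongs to $\mathcal C$. So \eqref{eq:step1} and \eqref{eq:step1b} remain true with $\JJ$ replaced by $\mathcal C$.

Choose $p>0$ and, for each $J'\in\mathcal C$, an integer $m=m(J')\ge1$ such that $\P(\ell_m(J')\supset J)\ge p$. Then
\[
\P\bigl(\ell_{k+m}(I)\supset J\mid\mathcal F_k\bigr)\ge p\,\one_{\{\ell_k(I)\supset J'\}}.
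\]
Apply \eqref{eq:levy} to each residue class of $k$ modulo $m$ and add the results. This gives $N_{n+m}(I,J)\ge\frac p2N_n(I,J')-O(1)$ a.s. Since $N_{n+m}(I,J)\le N_n(I,J)+m$, averaging over $J'\in\mathcal C$ yields
\[
N_n(I,J)\ge\frac{p}{2\,\#\mathcal C}\sum_{J'\in\mathcal C}N_n(I,J')-O(1)\qquad\text{a.s.}
\]
Both assertions follow, with $c=p\,\nu(\chi)/(2C\,\#\mathcal C)$.
\end{proof}

Two subintervals of $J$ might a priori cover $J$ at entirely different times, especially when $\nu$ is infinite and these times are sparse. The next lemma shows that they cannot avoid each other.

\begin{lem}\label{lem:renewal}
Let $I_1,I_2$ be disjoint compact subintervals of $J$. Suppose that the stopping times $T_i=\inf\{k\ge1:\ell_k(I_i)\supset J\}$, $i=1,2$, are finite a.s. Then $\E\,b_J(\ell_n)>1$ for some $n$.
\end{lem}

\begin{proof}
Put $H_n=\sum_{k=0}^n\E\,b_J(\ell_k)$, so that $H_0=1$. Choose $m$ with $\P(T_i\le m)\ge3/4$ for $i=1,2$. By Lemma \ref{lem:branches},
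\[
b(\ell_{T_i+k};I_i,J)\ge b_J(\ell_{T_i,T_i+k})\qquad\text{for }k\ge0.
\]
The maps following time $T_i$ are independent of $\mathcal F_{T_i}$ and have law $\mu$. Hence
\[
\sum_{k=0}^{n+m}\E\,b(\ell_k;I_i,J)\ \ge\ \E\Bigl[\one_{\{T_i\le m\}}\sum_{k=0}^nb_J(\ell_{T_i,T_i+k})\Bigr]\ \ge\ \frac34H_n.
\]
As $I_1$ and $I_2$ are disjoint, $b_J(g)\ge b(g;I_1,J)+b(g;I_2,J)$ for every $g$. Therefore $H_{n+m}\ge\frac32H_n$, and $H_{jm}\ge(3/2)^j$. If $\E\,b_J(\ell_k)\le1$ held for all $k$, we would have $H_{jm}\le jm+1$, which is impossible for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
(1) Let $D$ be the event that $(X_n^y)$ accumulates at every point of $M$. We claim that for each $\psi\in C_c(\R)$ with $\nu(\psi)>0$,
\begin{equation}\label{eq:claim}
\inf_nS_n\psi(y)>-\infty\qquad\text{a.s.\ on }D.
\end{equation}
Let $A=\{\inf_nS_n\psi(y)=-\infty\}$ and $q(z)=\P(\inf_nS_n\psi(z)=-\infty)$. The Markov property gives $\P(A\mid\mathcal F_n)=q(X_n^y)$, so $q(X^y_n)\to1$ a.s.\ on $A$. On $D$ the trajectory visits each charged interval infinitely often. If $\P(A\cap D)>0$, it follows that \eqref{eq:bad} holds for every charged interval.

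Proposition \ref{prop:cover}(1) then provides an interval $J$. Two disjoint charged subintervals of $J$ satisfy the assumption of Lemma \ref{lem:renewal}, whose conclusion contradicts (\Hor). This proves \eqref{eq:claim}.

Now let $\alpha=\nu(f)/\nu(\Phi)$, and apply \eqref{eq:claim} to $\psi=\pm(f-\alpha\Phi)+\varepsilon\Phi$ for rational $\varepsilon>0$. Almost surely on $D$,
\[
|S_nf(y)-\alpha S_n\Phi(y)|\le\varepsilon S_n\Phi(y)+O(1).
\]
Since $\Phi$ is positive at some point of $M$, we have $S_n\Phi(y)\to\infty$ on $D$. This gives \eqref{eq:ratio}.

(2) Let $\nu'$ be ergodic with $M\subset\supp\nu'$, and take $f,\Phi$ as in (1). Then $\nu'(\Phi)>0$. By Hopf's theorem, for $\nu'$-a.e.\ $y$ the trajectory a.s.\ accumulates at every point of $\supp\nu'$, and $S_nf(y)/S_n\Phi(y)\to\nu'(f)/\nu'(\Phi)$. Comparing with (1), we get $\nu'(f)/\nu'(\Phi)=\nu(f)/\nu(\Phi)$ for every $f$.
\end{proof}

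\begin{proof}[Proof of Corollary \ref{cor:unique}]
The set $M$ carries an ergodic measure $\nu$, and $\supp\nu=M$ by minimality. Under either assumption $\nu$ is two-sided.

By (\Rec), every non-empty closed invariant set meets the compact interval $\mathcal I$. By Zorn's lemma it contains a minimal set, so it contains $M$. In particular $M$ lies in the support of every ergodic measure. Theorem \ref{thm:line}(2) and the ergodic decomposition now give uniqueness.

Let $V$ be an open set meeting $M$. For $z\in\R$, the closure of the union of the supports of the laws of $X_n^z$, $n\ge1$, is invariant, so it contains $M$. Thus $\P(X_n^z\in V)>0$ for some $n$. These probabilities are lower semicontinuous in $z$. By compactness there are $m$ and $p>0$ such that, from every $z\in\mathcal I$, the chain enters $V$ within $m$ steps with probability at least $p$. By (\Rec) and \eqref{eq:levy}, every trajectory a.s.\ visits $V$ infinitely often. So every trajectory a.s.\ accumulates at all points of $M$, and Theorem \ref{thm:line}(1) applies.
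\end{proof}

\section{Finite measures. Proof of Theorem \ref{thm:finite}}\label{sec:finite}

Normalise $\nu$ to be a probability measure. As $\nu$ and $\nu'$ are linearly independent, there is $\psi\in C_c(\R)$ with $\nu(\psi)>0>\nu'(\psi)$. Every charged interval has positive $\nu'$-measure. By \eqref{eq:hopf} it contains a point $y$ with $S_n\psi(y)\to-\infty$ a.s. Let $J$ and $c$ be given by Proposition \ref{prop:cover}(2).

\smallskip
\textsc{Step 1. Horseshoes occur with positive frequency.} Take pairwise disjoint charged intervals $I_1,\dots,I_r\subset J$ with $rc\ge2$, and let $Z_k$ be the number of indices $i$ with $\ell_k(I_i)\supset J$. Then
\[
\liminf_{n\to\infty}\frac1n\sum_{k<n}Z_k\ge2\quad\text{a.s.},\qquad Z_k\le1+r\,\one_{\{Z_k\ge2\}},\qquad Z_k\le b_J(\ell_k).
\]
Hence the set $\{k:b_J(\ell_k)\ge2\}$ a.s.\ has lower density at least $\theta:=1/r$.

Write $m\prec n$ if $m<n$ and $b_J(\ell_{m,n})\ge2$. By stationarity, almost surely each of the sets $\{n:m\prec n\}$, $m\ge0$, has lower density at least $\theta$.

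\smallskip
\textsc{Step 2. Concatenation.} For an integer $L\ge1$, call a time $m$ \emph{good} if
\[
\#\{n\in(m,m+k]:\ m\prec n\}\ge\theta k/2\qquad\text{for all }k\ge L,
\]
and \emph{bad} otherwise. By Step 1 we can fix $L$ such that $\eta:=\P(0\text{ is bad})\le\theta/4$. By Birkhoff's theorem for the shift on $(\g_n)$, the bad times a.s.\ have density $\eta$. Since $\eta<\theta$, for every $m$ there is a good $n$ with $m\prec n$.

Set $m_0=0$, and let $m_{j+1}$ be the least good $n$ with $m_j\prec n$. Let $j\ge1$, so that $m_j$ is good, and put $k=m_{j+1}-m_j-1$. Every $n\in(m_j,m_j+k]$ with $m_j\prec n$ is bad. So either $k<L$, or the interval $(m_j,m_{j+1})$ contains at least $\theta k/2$ bad times. In both cases
\[
m_{j+1}-m_j\le L+\frac2\theta\,\#\{\text{bad times in }(m_j,m_{j+1})\}.
\]
Summing over $j$, we obtain
\[
m_j\le m_1+jL+\frac2\theta\bigl(\eta+o(1)\bigr)m_j\le m_1+jL+\Bigl(\frac12+o(1)\Bigr)m_j.
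\]
Thus $\limsup_jm_j/j\le2L$ a.s. On the other hand, $m_0\prec m_1\prec\dots\prec m_j$, so Lemma \ref{lem:branches} gives $b_J(\ell_{m_j})\ge2^j$. The theorem follows with $h=(\log2)/(2L)$. \qed

\section{Tame systems. Proof of Theorem \ref{thm:tame}}\label{sec:tame}

Consider the continuous functions
\[
d_n(x,y)=\frac1n\sum_{k=1}^n\E\,\rho(X_k^x,X_k^y),\qquad x,y\in X.
\]
The theorem rests on the following stability property.

\begin{prop}\label{prop:stable}
Assume (\Tame). For every non-empty closed set $M\subset X$ and every $\varepsilon>0$, there is a non-empty relatively open set $U\subset M$ such that
\[
\liminf_{n\to\infty}d_n(x,y)\le\varepsilon\qquad\text{for all }x,y\in U.
\]
\end{prop}

\begin{proof}
Suppose that every non-empty open subset of $M$ contains two points $x,y$ with $\liminf_nd_n(x,y)>\varepsilon$. We construct non-empty open sets $U_w\subset M$, indexed by finite binary words, starting from $U_\emptyset=M$.

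Assume that the sets $U_w$ with $|w|=k-1$ are given. Choose such a pair $x_w,y_w$ in each of them. There are finitely many pairs, so one integer $n_k$ satisfies $d_{n_k}(x_w,y_w)>\varepsilon$ for all of them. By continuity there are neighbourhoods $U_{w0}$ of $x_w$ and $U_{w1}$ of $y_w$ in $M$, of diameter less than $1/k$ and with compact closures contained in $U_w$, such that
\[
d_{n_k}>\varepsilon\qquad\text{on }U_{w0}\times U_{w1}.
\]

Let $\Omega=\{0,1\}^{\N}$, with the uniform product measure $\beta$. Let $\tau_k:\Omega\to\Omega$ change the $k$-th coordinate; it preserves $\beta$. The nested sets $U_w$ define a continuous map $\pi:\Omega\to M$, and $d_{n_k}(\pi(\xi),\pi(\tau_k\xi))>\varepsilon$ for every $\xi\in\Omega$.

For Borel maps $\phi,\phi':\Omega\to\widehat X$ put $\Delta(\phi,\phi')=\int\rho(\phi,\phi')\,d\beta$. Integrating the last inequality and using Fubini's theorem, we find $g_k\in\Gamma$ with
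\[
\Delta(g_k\circ\pi,\ g_k\circ\pi\circ\tau_k)>\varepsilon.
\]
By (\Tame), along a subsequence the maps $g_k\circ\pi$ converge pointwise to a Borel map $\phi:\Omega\to\widehat X$. By bounded convergence, $\Delta(g_k\circ\pi,\phi)\to0$ along this subsequence. Since $\tau_k$ preserves $\beta$, we conclude that
\[
\limsup_{k\to\infty}\Delta(\phi,\phi\circ\tau_k)\ge\varepsilon.
\]
However, there is a map $\phi'$ depending on finitely many coordinates with $\Delta(\phi,\phi')<\varepsilon/3$. For large $k$ we have $\phi'\circ\tau_k=\phi'$, and so $\Delta(\phi,\phi\circ\tau_k)<2\varepsilon/3$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
(1) Let $\nu_1,\nu_2$ be ergodic probability measures with common support $M$. Let $f$ be $1$-Lipschitz on $(\widehat X,\rho)$, let $\varepsilon>0$, and take $U$ from Proposition \ref{prop:stable}. Both measures charge $U$. By the ergodic theorem there are $x_1,x_2\in U$ with $\frac1n\sum_{k=1}^nP^kf(x_i)\to\nu_i(f)$. Hence
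\[
|\nu_1(f)-\nu_2(f)|\le\liminf_{n\to\infty}d_n(x_1,x_2)\le\varepsilon.
\]
Since $\varepsilon$ and $f$ are arbitrary, $\nu_1=\nu_2$.

(2) A compact minimal set carries an invariant probability measure, and it is the support of every ergodic measure that it carries. Uniqueness follows from (1), and equidistribution from Breiman's theorem.

(3) Let $\lambda$ be an ergodic invariant probability measure of the Feller chain $(X_n^x,X_n^y)$ on $X\times X$. Its support is compact and invariant, so by hypothesis it meets the diagonal. By minimality it contains the whole diagonal.

Let $\varepsilon>0$ and take $U$ from Proposition \ref{prop:stable}, with $M=X$. Then $\lambda(U\times U)>0$. Since $d_n\to\int\rho\,d\lambda$ holds $\lambda$-a.e., we get $\int\rho\,d\lambda\le\varepsilon$. Thus $\lambda$ is carried by the diagonal. By (2), the chain on $X\times X$ therefore has exactly one invariant probability measure. Breiman's theorem, applied to the function $\rho$, finishes the proof.
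\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{Systems with no horseshoe in mean}\label{sec:H}
By Lemma \ref{lem:branches} and \eqref{eq:subexp}, each of the following conditions implies (\Hor).
\begin{enumerate}
\item[(a)] The maps are monotone.
\item[(b)] For each $J$, the sequence $\E\,\mathrm{Var}_J(\ell_n)$ grows subexponentially. This is the case if $\E\Lip(\g_1)\le1$.
\item[(c)] The system is injective in mean: $\E\,\#\g_1^{-1}(a)\le1$ for every $a\in\R$.
\end{enumerate}
For (c), induction and independence give $\E\,\#\ell_n^{-1}(a)\le1$.

As an example of (c), take $\g_1(x)=\mathbf h'(\epsilon\,|\mathbf h(x)|)$, where $\mathbf h,\mathbf h'$ are arbitrary random homeomorphisms of $\R$ and $\epsilon$ is an independent fair sign. None of these maps is injective, their semigroup may contain horseshoes, and no regularity or integrability is required.

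Systems on a compact interval are included in Theorems \ref{thm:line} and \ref{thm:finite}, by extending each map by constants outside the interval. In that setting (c) is needed only for preimages within the interval.

Finally, let $\mu$ be a discrete law on homeomorphisms, as in \cite{BBS}. An ergodic measure with an atom is carried by one recurrent class of a countable Markov chain. The counting measure of this class is excessive, because the maps are injective. An irreducible recurrent chain has only one excessive measure up to a factor, so all the atoms have the same mass. As the measure is Radon, its support is discrete. Hence an ergodic measure with non-discrete support is atomless, and Theorem \ref{thm:line}(2) contains \cite[Theorem 1.2(1)]{BBS}.

\subsection{Semigroups with a horseshoe}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
If (1) holds, then every law on $\Gamma$ satisfies (\Hor), and (2) follows from Theorem \ref{thm:line}.

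Conversely, suppose that $b_J(g)\ge2$ for some $g\in\Gamma$. We recall the classical coding. Choose disjoint compact intervals $I_0,I_1\subset J$ with $g(I_i)=J$. By induction on the length of the binary word $w$, choose compact intervals $I_w$ such that $I_{wi}\subset I_w$ and $g(I_{iw})=I_w$. Intervals indexed by different words of the same length are disjoint.

For $\xi\in\{0,1\}^\N$, let $I_\xi$ be the intersection of the $I_w$ over the prefixes $w$ of $\xi$. These intervals are pairwise disjoint, so $I_\xi$ is a single point $\pi(\xi)$ for all $\xi$ in a set $\Omega_0$ with countable complement. On $\Omega_0$ the map $\pi$ is continuous and injective, and it intertwines the shift with $g$. The images under $\pi$ of the Bernoulli measures with parameters in $(0,1)$ are thus distinct atomless ergodic probability measures for $\mu=\delta_g$. All of them have support $\overline{\pi(\Omega_0)}$, so (2) fails.
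\end{proof}

\subsection{Tame semigroups}

\begin{proof}[Proof of Corollary \ref{cor:linear}]
We check (\Tame) by the classical argument of quasi-projective limits. The claim is that every sequence of injective linear maps $A_n:W\to\mathbb K^d$ has a subsequence converging pointwise on the projective space of $W$. After multiplying by scalars and extracting, we may assume that $A_n\to A\ne0$. The projective maps then converge at every line not contained in $\ker A$. For the remaining lines, restrict to $\ker A$ and use induction on $\dim W$.

Theorem \ref{thm:tame} now gives the first assertion. For the second, note that the support of an invariant measure is $G$-invariant. So every ergodic measure carried by an orbit has the closure of that orbit as its support, and there is at most one such measure. The ergodic decomposition completes the proof.
\end{proof}

Hypothesis (\Tame) also holds for homeomorphisms of the circle, by Helly's theorem, and for homeomorphism groups of dendrites \cite{GM}.

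It holds as well for every semigroup of continuous maps of a locally compact set $X\subset\R^d$ that is contained in a semialgebraic family, or in a family definable in an o-minimal structure. Indeed, the sets $\{x:g(x)_i<t\}$ then form a Vapnik--Chervonenkis class \cite[Chapter 5]{vdD}, which contains no infinite Boolean independent sequence. By Rosenthal's dichotomy \cite{Ro}, every sequence of maps has a subsequence converging pointwise in $[-\infty,\infty]^d$, and hence in $\widehat X$. This covers all affine maps of $\R^d$, invertible or not.

\subsection{Sharpness of Theorems \ref{thm:line} and \ref{thm:finite}}\label{sec:sharp}
Two-sidedness cannot be omitted from Theorem \ref{thm:line}. In \cite[Section 5.3.3]{BBS} a system of homeomorphisms is described for which the counting measure on $\Z$ coexists with an ergodic measure of full support.

For the other hypotheses, let $g_0$ be the identity outside $[0,1]$, and let it equal $3x$, $2-3x$ and $3x-2$ on the three successive thirds of $[0,1]$. Let $\mu$ give mass $\varepsilon\in(0,1)$ to $g_0$ and mass $(1-\varepsilon)/2$ to each translation $x\mapsto x\pm1$. The interval $\ell_n([j,j+1])$, $j\in\Z$, performs a lazy simple random walk on the unit intervals, so (\Rec) holds.

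The restriction of $g_0$ to $[0,1]$ has a continuum of atomless ergodic Bernoulli measures with full support. The $1$-periodic extension of each of them is invariant for $\mu$. It is ergodic, since an invariant set is $1$-periodic and $g_0$-invariant up to a null set. So there is a continuum of non-proportional atomless ergodic Radon measures with support $\R$.

In this example $\E\,\#\g_1^{-1}(a)\le1+2\varepsilon$, whence $\E\,b_J(\ell_n)\le(1+2\varepsilon)^n$. Thus the bound $0$ in \eqref{eq:subexp} cannot be replaced by any positive number.

Moreover, $\ell_n$ has at most $3^{L_n(j)}$ monotone pieces on $[j,j+1]$, where $L_n(j)$ is the number of times $k<n$ with $\ell_k([j,j+1])=[0,1]$. By null recurrence, $L_n(j)=o(n)$ a.s. Hence $\limsup_n\frac1n\log b_J(\ell_n)\le0$ a.s.\ for every $J$, and Theorem \ref{thm:finite} fails for infinite measures.

\begin{thebibliography}{99}

\bibitem{ABP} R. Aoun, S. Brofferio, M. Peign\'e, \emph{Local contraction of stochastic affine recursions of $\R^d$}, arXiv:2611.08806.

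\bibitem{AS} R. Aoun, C. Sert, \emph{Stationary probability measures on projective spaces 2: the critical case}, preprint, 2023.

\bibitem{BBE} M. Babillot, P. Bougerol, L. Elie, \emph{The random difference equation $X_n=A_nX_{n-1}+B_n$ in the critical case}, Ann. Probab. 25 (1997), 478--493.

\bibitem{BQ} Y. Benoist, J.-F. Quint, \emph{Random walks on projective spaces}, Compos. Math. 150 (2014), 1579--1606.

\bibitem{BFT} J. Bourgain, D. H. Fremlin, M. Talagrand, \emph{Pointwise compact sets of Baire-measurable functions}, Amer. J. Math. 100 (1978), 845--886.

\bibitem{Br} L. Breiman, \emph{The strong law of large numbers for a class of Markov chains}, Ann. Math. Statist. 31 (1960), 801--803.

\bibitem{BBS} S. Brofferio, D. Buraczewski, T. Szarek, \emph{On uniqueness of invariant measures for random walks on $\mathrm{HOMEO}^+(\R)$}, arXiv:2008.01185.

\bibitem{BOS} S. Brofferio, H. Oppelmayer, T. Szarek, \emph{Unique ergodicity for random noninvertible maps on an interval}, preprint, 2024.

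\bibitem{CD} G. Choquet, J. Deny, \emph{Sur l'\'equation de convolution $\mu=\mu*\sigma$}, C. R. Acad. Sci. Paris 250 (1960), 799--801.

\bibitem{DKNP} B. Deroin, V. Kleptsyn, A. Navas, K. Parwani, \emph{Symmetric random walks on $\mathrm{Homeo}^+(\R)$}, Ann. Probab. 41 (2013), 2066--2089.

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge Univ. Press, 1998.

\bibitem{F61} H. Furstenberg, \emph{Strict ergodicity and transformation of the torus}, Amer. J. Math. 83 (1961), 573--601.

\bibitem{Gl} E. Glasner, \emph{The structure of tame minimal dynamical systems for general groups}, Invent. Math. 211 (2018), 213--244.

\bibitem{GM} E. Glasner, M. Megrelishvili, \emph{Group actions on treelike compact spaces}, Sci. China Math. 62 (2019), 2447--2462.

\bibitem{GR} Y. Guivarc'h, A. Raugi, \emph{Actions of large semigroups and random walks on isometric extensions of boundaries}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007), 209--249.

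\bibitem{KL} D. Kerr, H. Li, \emph{Independence in topological and $C^*$-dynamics}, Math. Ann. 338 (2007), 869--926.

\bibitem{Lin} M. Lin, \emph{Conservative Markov processes on a topological space}, Israel J. Math. 8 (1970), 165--186.

\bibitem{Mal} D. Malicet, \emph{Random walks on $\mathrm{Homeo}(S^1)$}, Comm. Math. Phys. 356 (2017), 1083--1116.

\bibitem{PW} M. Peign\'e, W. Woess, \emph{Stochastic dynamical systems with weak contractivity properties I, II}, Colloq. Math. 125 (2011), 31--54 and 55--81.

\bibitem{Ro} H. P. Rosenthal, \emph{A characterization of Banach spaces containing $\ell^1$}, Proc. Nat. Acad. Sci. USA 71 (1974), 2411--2413.

\bibitem{Ru} S. Ruette, \emph{Chaos on the interval}, Amer. Math. Soc., 2017.

\bibitem{Wi} D. Williams, \emph{Probability with martingales}, Cambridge Univ. Press, 1991.

\end{thebibliography}

\end{document}
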